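\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cre}{\operatorname{cr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{General position in spaces of homological $Z_n$-points}
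\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point $x$ of a space $X$ is a {\em homological $Z_n$-point} if $H_k(X,X\setminus\{x\})=0$ for all $k\le n$. We prove that in finite-dimensional spaces this pointwise condition alone forces general position. If all points of a finite-dimensional Polish space $X$ are homological $Z_{r-1}$-points, then each homology class of degree $n\le r-2$ of an open pair in $X$ has a compact carrier of dimension $\le n$ that meets a given closed set $A$ in dimension at most $\max\{-1,n+\dim A-r\}$. No duality, homogeneity or local connectedness is assumed. For $r\ge4$ such carriers need not exist in degree $r-1$, even in a compact AR. If $X$ is also an ANR with the Disjoint Disk Property, then it has the disjoint $(n,k)$-cells property whenever $n+k<r$, just as $\IR^r$ does. The results extend to spaces that map to a finite-dimensional cube with homologically negligible fibers. Consequently, a locally compact ANR is a Hilbert cube manifold if and only if it has the Disjoint Disk Property and for every $n$ admits a map to a finite-dimensional cube whose fibers are homological $Z_n$-sets.
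\end{abstract}

\maketitle

General position in $\IR^r$ rests on two facts. Sets of small dimension can be avoided by cycles, and an $n$-cycle can be moved so that it occupies a set of dimension $n$. The first fact depends only on local homology. Indeed, T.~Banakh, R.~Cauty and A.~Karassev \cite{BCK} proved that in a space of homological $Z_{r-1}$-points every closed $d$-dimensional set is a homological $Z_{r-1-d}$-set. The second fact is more delicate, because continuous maps raise dimension. For instance, attach $S^2$ to a cube $I^d$ by a Peano map of an arc onto $I^d$, in the manner of K.~Borsuk \cite{Bor}. In the resulting ANR each carrier of the class of the sphere contains the whole cube. In this paper we show that in finite-dimensional spaces the second fact also follows from the vanishing of local homology.

Earlier results use more structure, or include the second fact among their hypotheses. J.~Bryant \cite{Bry} proved general position theorems for generalized manifolds with the Disjoint Disk Property, where duality is available. T.~Banakh and V.~Valov \cite{BV} derived from the condition on points the general position properties in which one of the two cells is zero-dimensional. The homological characterizations of Hilbert cube manifolds, which refine the theorem of H.~Toru\'nczyk \cite{To}, assume that homology classes have disjoint carriers (R.~Daverman and J.~Walsh \cite{DW}), or that maps of polyhedra can be approximated by maps with small images (\cite{BR}, \cite[13.5]{BCK}, \cite{KV}).

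Sections~\ref{s:sel} and \ref{s:poly} prepare two tools: an obstruction theory for continuous selections, and a vanishing theorem for the cohomology of a polynomial functor of a sheaf. In Section~\ref{s:light} we combine them to prove the key Theorem~\ref{light}. It concerns a light map $\varphi:K\to T$ of finite-dimensional compacta with $\dim K\le m+1$, and says that the common zeros of maps $K\to\IR^m$ and $K\to\IR^2$ can be removed even if the first map is required to factor through $\varphi$. In Section~\ref{s:res} we show that homology classes can be represented, in the limit, by light maps.

The main result of Section~\ref{s:car} is the General Position Theorem~\ref{main}. In a finite-dimensional Polish space of homological $Z_{r-1}$-points, it supplies every class of degree $n\le r-2$ with a carrier $C$ such that
$$\dim C\le n\quad\mbox{and}\quad\dim(C\cap A)\le\max\{-1,\,n+\dim A-r\},$$
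where $A$ is a prescribed $F_\sigma$-set. The coefficient group is arbitrary, and the dimension of the space may be much larger than $r$.

In Section~\ref{s:cells} we pass from cycles to cells. We show that such a space, if it is an ANR with the Disjoint Disk Property, has all the parametric disjoint cells properties of $\IR^r$. In particular, the Menger--N\"obeling Embedding Theorem holds in it. In Section~\ref{s:ex} we show that for $r\ge4$ the restriction $n\le r-2$ is sharp.

What we really use is a map to a finite-dimensional cube whose fibers are homological $Z_{r-1}$-sets, so the results apply to infinite-dimensional spaces too. In Section~\ref{s:Q} this leads to a characterization of Hilbert cube manifolds in which the only approximation property assumed is the Disjoint Disk Property. We do not settle whether fibers can be replaced by points in this characterization, see Problem~\ref{prob}.

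\section{Preliminaries}

All spaces are separable and metrizable, maps are continuous, and $I=[0,1]$. A map of compacta is {\em light} if its fibers have dimension $\le0$. Homology is singular, with coefficients in an abelian group $G$. We omit $G$ from the notation and terminology when $G=\IZ$. Cohomology of compacta is sheaf cohomology, which coincides with \v Cech cohomology \cite{Bre}. For the standard theorems of Dimension Theory we refer to \cite{En}.

A closed set $F\subset X$ is a {\em $G$-homological $Z_n$-set} if $H_k(U,U\setminus F;G)=0$ for all $k\le n$ and all open $U\subset X$. It is a {\em $Z_n$-set} if the maps $I^n\to X\setminus F$ are dense in $C(I^n,X)$. The following facts are 3.5, 3.6, 4.3 and 3.2--3.3 of \cite{BCK}.

\begin{lemma}\label{bck} Let $F$ be a closed subset of a space $X$.
\begin{enumerate}
\item If $F$ is a $G$-homological $Z_n$-set, then so are its closed subsets.
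\item In the definition of a $G$-homological $Z_n$-set it suffices to take $U$ from a base of $X$.
\item If $\dim F\le d$ and all points of $F$ are $G$-homological $Z_{n+d}$-points of $X$, then $F$ is a $G$-homological $Z_n$-set.
\item If $X$ is an ANR and $F$ is both a $Z_2$-set and a homological $Z_n$-set, then $F$ is a $Z_n$-set.
\end{enumerate}
\end{lemma}

As in \cite{BCK}, let $\Z_n^G$ be the class of spaces all of whose points are $G$-homological $Z_n$-points.

\begin{definition} A space $X$ belongs to the class $\F_n^G$ if there are a finite $k$ and a map $f:X\to I^k$ all of whose fibers are $G$-homological $Z_n$-sets in $X$.
\end{definition}

By Lemma~\ref{bck}(1), $\F_n^G\subset\Z_n^G$. Since finite-dimensional spaces embed in cubes, {\em a finite-dimensional space belongs to $\F_n^G$ if and only if it belongs to $\Z_n^G$}.

Let $V\subset U$ be open subsets of $X$ and $z\in H_n(U,V;G)$. We say that an open set $O$ {\em carries} $z$ if $z$ comes from $H_n(U\cap O,V\cap O;G)$. By excision and the exact sequence of a triple, this happens if and only if $z$ vanishes in $H_n(U,V\cup(U\cap O);G)$.

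\begin{lemma}\label{push} If $F$ is a $G$-homological $Z_n$-set in $X$, then $$H_k(U,V\cup(U\setminus F);G)=0$$ for all $k\le n$ and all open $V\subset U$. So $X\setminus F$ carries all classes of degree $\le n$.
\end{lemma}

\begin{proof} In the exact sequence of a triple this group stands between $H_k(U,U\setminus F;G)=0$ and $H_{k-1}(V\cup(U\setminus F),U\setminus F;G)=H_{k-1}(V,V\setminus F;G)=0$.
\end{proof}

A compact pair $(C,C_0)\subset(U,V)$ is a {\em carrier} of $z$ if $z$ comes from the inverse limit of the groups $H_n(U',V';G)$, taken over all open pairs $(U',V')$ between $(C,C_0)$ and $(U,V)$. In an ANR these are the \v Cech carriers of \cite{DW}. Every open neighborhood of $C$ then carries $z$. When speaking of the dimension or disjointness of carriers we refer to the sets $C$.

\section{A Selection Theorem}\label{s:sel}

Let $T$ be a compactum, $M$ a space, and $\Omega\subset T\times M$ an open set whose fibers $\Omega_t=\{x\in M:(t,x)\in\Omega\}$ are non-empty and simply connected. For each compact $Z\subset M$ the set $\{t\in T:Z\subset\Omega_t\}$ is open. Hence for $i\ge2$ the groups $\pi_i(\Omega_t)$ are the stalks of a sheaf $\pi_i(\Omega)$ on $T$. Its topology is generated by the local sections $t\mapsto[\alpha]$, where $\alpha:S^i\to M$ is a map and $t$ runs over an open set on which $\alpha(S^i)\subset\Omega_t$.

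The next theorem is a form of obstruction theory for sheaves of spaces (cf.\ \cite{Brown}), in the setting of Uspenskij's Selection Theorem \cite{Us}. We give a direct proof.

\begin{theorem}\label{selection} If $\dim T<\infty$ and $H^{i+1}(T;\pi_i(\Omega))=0$ for all $i\ge2$, then there is a map $h:T\to M$ with $h(t)\in\Omega_t$ for all $t\in T$.
\end{theorem}

\begin{proof} For a finite open cover $\U$ of $T$ and a simplex $\tau$ of its nerve $N(\U)$, let $U_\tau$ be the intersection of the vertices of $\tau$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If an open cover $\mathcal W_\tau$ of $U_\tau$ is given for each $\tau$, then there are a finite open refinement $\V$ of $\U$ and a refinement map $\lambda:N(\V)\to N(\U)$ such that each $V_{\tau'}$ lies in a member of $\mathcal W_{\lambda(\tau')}$.
\end{itemize}
To see this, shrink the sets $U\in\U$ to closed sets $C_U$ whose interiors cover $T$. Choose $\V$ so that $V\subset C_{\lambda(V)}$ for all $V\in\V$, and so that its mesh is less than a Lebesgue number of each $\mathcal W_\tau$ on the compact set $\bigcap_{U\in\tau}C_U$.

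By an {\em $i$-selection} we mean a map $h$ from the $i$-skeleton of some nerve $N(\U)$ to $M$ such that $h(\tau)\subset\Omega_t$ whenever $\dim\tau\le i$ and $t\in U_\tau$. The composition of an $i$-selection with a refinement map is again an $i$-selection. Call $h$ {\em unobstructed} if $h|\partial\tau$ extends to a map $\tau\to\Omega_t$ for each $(i+1)$-simplex $\tau$ and each $t\in U_\tau$.

An unobstructed $i$-selection yields an $(i+1)$-selection. Indeed, an extension $\tau\to\Omega_t$ serves for all points close to $t$. Apply $(*)$ to the resulting covers of the sets $U_\tau$. On an $(i+1)$-simplex $\tau'$ of $N(\V)$ use $h\lambda$ if $\lambda$ collapses $\tau'$. Otherwise compose $\lambda$ with an extension that serves for all points of $V_{\tau'}$.

We start with the empty $(-1)$-selection. For $i\le1$ each $i$-selection is unobstructed, by the assumptions on the fibers. Now let $h$ be an $i$-selection with $i\ge2$. For an oriented $(i+1)$-simplex $\tau$ the map $h|\partial\tau$ defines a section $c(\tau)$ of $\pi_i(\Omega)$ over $U_\tau$. By the Homotopy Addition Theorem, applied in each fiber, $c$ is an alternating \v Cech cocycle. After refining $\U$ we can assume that $c=\delta b$.

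For each $i$-simplex $\rho$ and each $t\in U_\rho$ choose a map $h_{\rho,t}:\rho\to\Omega_t$ which agrees with $h$ on $\partial\rho$ and differs from $h|\rho$ by the element $-b(\rho)(t)$ of $\pi_i(\Omega_t)$. The same map has these properties at all points close to $t$, because two sections of a sheaf that agree at a point agree near it. Apply $(*)$ once more. Change $h\lambda$ on every $i$-simplex $\rho'$ not collapsed by $\lambda$ to a map $h_{\lambda(\rho'),t}\circ\lambda$ that serves for all points of $V_{\rho'}$. The new $i$-selection has the cocycle $\lambda^*(c-\delta b)=0$, so it is unobstructed.

Thus $i$-selections exist for all $i$. Take $i=\dim T$ and refine the cover so that $\dim N(\U)\le i$. The composition of a canonical map $T\to N(\U)$ with the $i$-selection is the required map.
\end{proof}

\section{Polynomial functors of sheaves}\label{s:poly}

In this section a {\em functor} is a functor $\Phi$, not necessarily additive, from torsion-free abelian groups to abelian groups, which commutes with filtered colimits and satisfies $\Phi(0)=0$. We recall the cross-effects of S.~Eilenberg and S.~Mac~Lane \cite{EM}. Let $e_j$ be the projection of $A_1\oplus\dots\oplus A_d$ that kills the summand $A_j$ and fixes the others. Then $\cre_d\Phi(A_1,\dots,A_d)$ is the image of the idempotent $\prod_j(\id-\Phi(e_j))$ acting on $\Phi(A_1\oplus\dots\oplus A_d)$. This construction is exact in $\Phi$.

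A functor is {\em polynomial of degree $\le d$} if $\cre_{d+1}\Phi=0$. Subfunctors and quotients of polynomial functors are polynomial. If $\Phi$ has degree $\le d$, then $\cre_d\Phi$ is additive in each variable. Torsion-free groups are filtered colimits of finitely generated free groups, so in this case
$$\cre_d\Phi(A_1,\dots,A_d)=\cre_d\Phi(\IZ,\dots,\IZ)\otimes A_1\otimes\dots\otimes A_d.$$

For a sheaf $\HH$ of torsion-free groups let $\Phi(\HH)$ be the sheaf generated by the presheaf $U\mapsto\Phi(\HH(U))$. Its stalks are the groups $\Phi(\HH_t)$. Therefore exact sequences of functors give exact sequences of sheaves.

\begin{proposition}\label{vanish} Let $\HH$ be a sheaf of torsion-free groups on a finite-dimensional compactum $T$. Assume that $H^k(T;\HH\otimes\GG)=0$ for all $k>N$ and all sheaves $\GG$. Then $H^k(T;\Phi(\HH))=0$ for all $k>N$ and all polynomial functors $\Phi$.
\end{proposition}

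\begin{proof} We use descending induction on $k$. For $k>\dim T$ there is nothing to prove. Let $k>N$ and assume that the assertion holds in degree $k+1$ for all polynomial functors.

Now use induction on the degree $d$ of $\Phi$. A functor of degree $0$ is trivial. For $d\ge1$ put $\Psi(A)=\cre_d\Phi(A,\dots,A)$. This functor is the tensor product of $A^{\otimes d}$ with a fixed group. So it is polynomial and $H^k(T;\Psi(\HH))=0$. The addition $A^d\to A$ induces a natural transformation $\Psi\to\Phi$. Denote its kernel, image and cokernel by $\Psi'$, $\Phi'$ and $\Phi''$. Since $H^{k+1}(T;\Psi'(\HH))=0$, the cohomology sequence gives $H^k(T;\Phi'(\HH))=0$.

For $A=A_1\oplus\dots\oplus A_d$ the composition of the coordinatewise inclusion $A\to A^d$ with the addition is the identity. Hence $\Phi'(A)$ contains $\cre_d\Phi(A_1,\dots,A_d)$, which means that $\Phi''$ has degree $\le d-1$. So $H^k(T;\Phi''(\HH))=0$, and consequently $H^k(T;\Phi(\HH))=0$.
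\end{proof}

We shall apply this proposition to the homotopy groups of the join of a sphere with the classifying space $K(A,1)$.

\begin{lemma}\label{poly} For $m\ge1$ and $i\ge2$ the functor $\Phi_i(A)=\pi_i(S^{m-1}*K(A,1))$ is polynomial. It vanishes if $i\le m$.
\end{lemma}

\begin{proof} The join is naturally equivalent to the $m$-connected space $\Sigma^mK(A,1)$. The bar construction shows that $\Phi_i$ commutes with filtered colimits. Put $X_j=K(A_j,1)$ for $j\le d$. The space $\Sigma^m(X_1\times\dots\times X_d)$ splits, naturally up to homotopy, as the wedge of the spaces $\Sigma^m\bigwedge_{j\in J}X_j$ over non-empty sets $J\subset\{1,\dots,d\}$. By the Hilton--Milnor Theorem \cite[Ch.~XI]{Wh}, the group $\Phi_i(A_1\oplus\dots\oplus A_d)$ is naturally a direct sum of groups $\pi_i(\Sigma Z)$, where each $Z$ is a smash product of a sphere and copies of the spaces $X_j$.

The endomorphism $\Phi_i(e_j)$ is zero on the summands involving $X_j$ and the identity on the others. So the $d$-th cross-effect consists of the summands involving all the $X_j$. For these $\Sigma Z$ is $d$-connected. Therefore $\cre_d\Phi_i=0$ for $d\ge i$.
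\end{proof}

\section{General position for light maps}\label{s:light}

A map from a compactum $K$ of dimension $\le m+1$ to $\IR^m\times\IC$ can be pushed off the origin. We prove that this is still possible when the first $m$ coordinates must remain constant on the fibers of a given light map. The use of a join to divide an extension problem into two parts goes back to A.~Dranishnikov \cite{Dr}. In our case one factor of the join is a function space that varies from point to point.

\begin{theorem}\label{light} Let $\varphi:K\to T$ be a light map of compacta with $\dim T<\infty$ and $\dim K\le m+1$, where $m\ge1$. Let $s:K\to\IC$ be a map having no zeros on a closed set $L\subset K$. Then for any map $g:T\to\IR^m$ and any $\e>0$ there are maps $g':T\to\IR^m$ and $s':K\to\IC$ such that $|g'-g|<\e$, $s'|L=s|L$, and the maps $g'\varphi$ and $s'$ have no common zero.
\end{theorem}

For the proof consider the affine subspace $E=\{\sigma\in C(K,\IC):\sigma|L=s|L\}$ of the Banach space $C(K,\IC)$. For a closed set $F\subset K$ let $Y(F)\subset E$ be the open set of functions having no zeros on $F$. Let $H(F)=H^0(F,F\cap L;\IZ)$ be the group of locally constant functions $F\to\IZ$ vanishing on $F\cap L$. A loop in $Y(F)$ has a winding number at each point of $F$, and these numbers form an element of $H(F)$.

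\begin{lemma}\label{aspherical} Each path component of $Y(F)$ is aspherical, and winding numbers identify its fundamental group with $H(F)$. If $\dim F\le0$, then $Y(F)$ is non-empty and path-connected.
\end{lemma}

\begin{proof} A map $\partial I^k\to Y(F)$, together with $s$, defines a map
$$(\partial I^k\times F)\cup(I^k\times(F\cap L))\to\IC\setminus\{0\}.$$
By the Tietze Theorem, the first map extends over $I^k$ if and only if the second extends over $I^k\times F$. Since $\IC\setminus\{0\}$ is a $K(\IZ,1)$, the only obstruction lies in
$$H^2\big((I^k,\partial I^k)\times(F,F\cap L);\IZ\big)=H^{2-k}(F,F\cap L;\IZ).$$
This group vanishes for $k\ge3$, and also for $k=0,1$ if $\dim F\le0$. For $k=2$ the obstruction is the winding number. Finally, any $\nu\in H(F)$ is realized by a loop based at a given $\sigma\in Y(F)$: take $\theta\mapsto\sigma e^{2\pi i\theta\nu}$ on $F$ and extend by the Tietze Theorem.
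\end{proof}

\begin{proof}[Proof of Theorem~\ref{light}] Put $F_t=\varphi^{-1}(t)$ and
$$\Omega=\{(t,v,\sigma)\in T\times\IR^m\times E:\ |v-g(t)|<\e,\mbox{ and $v\ne0$ or }\sigma\in Y(F_t)\}.$$
This set is open because $K$ is compact. It suffices to find a continuous selection $t\mapsto(g'(t),\sigma_t)\in\Omega_t$, since then $g'$ and $s'(x)=\sigma_{\varphi(x)}(x)$ are as required. We shall verify the hypotheses of Theorem~\ref{selection}.
\smallskip

1. First we describe the fibers. Let $W=\{t\in T:|g(t)|<\e\}$. For $t\notin W$ the fiber $\Omega_t$ is non-empty and convex. Let $B$ be the open unit ball of $\IR^m$. For a non-empty open set $Y\subset E$ put
$$J(Y)=(B\times Y)\cup((B\setminus\{0\})\times E).$$
The two open sets in this union and their intersection are homotopy equivalent to $Y$, $S^{m-1}$ and $S^{m-1}\times Y$. So $J(Y)\simeq S^{m-1}*Y$, naturally in $Y$. For $t\in W$ and small $a>0$, the map $(v,\sigma)\mapsto(av,\sigma)$ is a homotopy equivalence $J(Y(F_t))\to\Omega_t$, whose homotopy class does not depend on $a$. By Lemma~\ref{aspherical}, $\Omega_t$ is simply connected and we get canonical isomorphisms
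\begin{equation}\label{stalk}
\Phi_i(H(F_t))\cong\pi_i(\Omega_t),\qquad t\in W,\ i\ge2.
\end{equation}

2. Next we identify the sheaves $\pi_i(\Omega)$. Let $K^\circ=\varphi^{-1}(W)\setminus L$, and let $\HH=\varphi_*(\IZ_{K^\circ})$, where the subscript means restriction to $K^\circ$ followed by extension by zero. The stalk $\HH_t$ equals $H(F_t)$ for $t\in W$ and is trivial otherwise. We claim that \eqref{stalk} gives an isomorphism of sheaves $\Phi_i(\HH)\cong\pi_i(\Omega)$.

Outside $W$ both sheaves have trivial stalks. Fix $t\in W$ and $\sigma\in Y(F_t)$. For a sufficiently small closed neighborhood $C\subset W$ of $t$ we have $\sigma\in Y(\varphi^{-1}(C))$. Let $Y_C$ be the path component of $\sigma$ in this set. For small $a>0$ the single map $(v,\sigma')\mapsto(av,\sigma')$ sends $J(Y_C)$ into $\Omega_{t'}$ for all $t'\in C$. On $\pi_i$ it induces the value of $\Phi_i$ on the restriction homomorphism $H(\varphi^{-1}(C))\to H(F_{t'})$. Thus each element of $\Phi_i(H(\varphi^{-1}(C)))=\pi_i(J(Y_C))$ defines continuous sections of both sheaves near $t$, and these sections correspond under \eqref{stalk}. As $C$ shrinks, we obtain all germs of $\Phi_i(\HH)$ at $t$ in this way. This proves the claim.
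\smallskip

3. Finally we compute the obstruction groups. The map $\varphi$ is proper and has zero-dimensional fibers. Hence its higher direct images vanish, and for any sheaf $\GG$ on $T$ the natural map $\HH\otimes\GG\to\varphi_*((\varphi^*\GG)_{K^\circ})$ is an isomorphism. Indeed, both stalks at $t$ consist of the locally constant functions $F_t\to\GG_t$ that vanish outside $K^\circ$. Therefore
$$H^k(T;\HH\otimes\GG)=H^k(K;(\varphi^*\GG)_{K^\circ})=0\quad\mbox{for }k>m+1.$$
By Proposition~\ref{vanish} and Lemma~\ref{poly}, $H^{i+1}(T;\Phi_i(\HH))=0$ for $i\ge m+1$. For $i\le m$ the sheaf $\Phi_i(\HH)$ is itself trivial. So Theorem~\ref{selection} applies.
\end{proof}

\section{Representing homology classes by light maps}\label{s:res}

Throughout this section $N\ge2$, and $f:X\to T$ is a map to a metric compactum whose fibers are $G$-homological $Z_{N-1}$-sets in $X$. Singular cells need not be movable off these fibers, so we shall change the domain of a cycle as well as the map.

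\begin{lemma}\label{surgery} Let $P$ be a compact polyhedron of dimension $\le N$, let $A,B\subset P$ be disjoint closed sets, and let $\psi:P\to X$ be a map. Let $\OO_0\subset\OO$ be open subsets of $X\times P$ such that $\OO$ contains the image of $\gamma=(\psi,\id)$, and let $c\in H_N(P,\gamma^{-1}(\OO_0);G)$. Then there are a compact polyhedron $P'$ of dimension $\le N$, a map $\chi=(\psi',\pi):P'\to\OO$ and $\delta>0$ such that
\begin{enumerate}
\item $\chi_*c'=\gamma_*c$ in $H_N(\OO,\OO_0;G)$ for some $c'\in H_N(P',\chi^{-1}(\OO_0);G)$;
\item if a connected set $Z\subset P'$ meets both $\pi^{-1}(A)$ and $\pi^{-1}(B)$, then $f\psi'(Z)$ has diameter $\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof} Triangulate $P$ so finely that no simplex meets both $A$ and $B$, and that $c$ is represented by a simplicial chain, again denoted by $c$, with boundary in $\gamma^{-1}(\OO_0)$. Order the vertices. Let $P^-$ be the union of the closed simplexes meeting $A$, and $P^+$ the union of those missing $A$. Then $A\cap P^+=B\cap P^-=\emptyset$, and $\Sigma=P^-\cap P^+$ has dimension $\le N-1$.

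Write $c=c^-+c^+$ with $c^\pm$ in $P^\pm$, and let $y$ be the part of $\partial c^-$ lying in $\Sigma$. The chain $\partial c^--y$ is a part of $\partial c$. Hence the chains $\partial c^--y$, $\partial c^++y$ and $\partial y$ all lie in $\gamma^{-1}(\OO_0)$.

Put $\OO'=\OO\setminus(X\times(A\cup B))$ and fix $t\in T$. Since $P$ has a base of contractible open sets, Lemma~\ref{bck}(2) shows that $F=f^{-1}(t)\times P$ is a $G$-homological $Z_{N-1}$-set in $X\times P$. By Lemma~\ref{push} we can write
$$\gamma_\#y=\partial w_t+y_t+v_t,$$
where $w_t$, $y_t$ and $v_t$ are singular chains in $\OO'$, $\OO'\setminus F$ and $\OO'\cap\OO_0$, respectively.

Consider the $\Delta$-complex having one cell for each singular simplex of $\OO'$, with its canonical map to $\OO'$. The injective map $\gamma$ identifies $\Sigma$ with a subcomplex of it. Let $W_t$ be the finite subcomplex generated by $\Sigma$ and the simplexes of $w_t,y_t,v_t$. Let $\Sigma_t\subset W_t$ be generated by the simplexes of $y_t$. The image of $\Sigma_t$ in $T$ is compact and misses $t$, so it misses an open neighborhood $O_t$ of $t$. Choose $t_1,\dots,t_q$ so that the sets $O_{t_j}$ cover $T$, and let $\delta$ be a Lebesgue number of this cover. From now on we write $j$ for the index $t_j$.

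Take a second copy $W_j^*$ of each $W_j$ and glue the pieces in a row:
$$P'=P^-\cup_\Sigma W_1\cup_{\Sigma_1}W_1^*\cup_\Sigma W_2\cup_{\Sigma_2}W_2^*\cup_\Sigma\dots\cup_{\Sigma_q}W_q^*\cup_\Sigma P^+.$$
This is a finite $\Delta$-complex of dimension $\le N$, hence a polyhedron. Let $\chi$ be equal to $\gamma$ on $P^\pm$ and to the canonical map on the other pieces. Consider the chain
$$c'=c^-+\sum_{j=1}^q(w_j^*-w_j)+c^+,$$
where $w_j^*$ is the copy of $w_j$ in $W_j^*$. In $\partial c'$ all copies of $y$ and $y_j$ cancel, so $\partial c'$ lies in $\chi^{-1}(\OO_0)$. Moreover $\chi_\#c'=\gamma_\#c$. This proves (1).

The pieces to the left of $\Sigma_j$ and the pieces to its right form two closed sets with intersection $\Sigma_j$. The first contains $\pi^{-1}(A)$ and the second contains $\pi^{-1}(B)$. So a set $Z$ as in (2) meets every $\Sigma_j$. Then $f\psi'(Z)$ lies in none of the sets $O_j$, which proves (2).
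\end{proof}

\begin{proposition}\label{resolution} Let $Y$ be a space, $\widetilde V\subset X\times Y$ an open set, and $\zeta\in H_N(X\times Y,\widetilde V;G)$. Then there are compact polyhedra $P_i$ of dimension $\le N$ and maps $\pi_i:P_{i+1}\to P_i$, $\psi_i:P_i\to X$, $\eta_i:P_i\to Y$ such that
\begin{enumerate}
\item $\zeta$ comes from $H_N(P_i,(\psi_i,\eta_i)^{-1}(\widetilde V);G)$ for each $i$;
\item $\eta_{i+1}=\eta_i\pi_i$ and $\dist(f\psi_{i+1},f\psi_i\pi_i)<2^{-i}$;
\item the map $\varphi=\lim f\psi_ip_i:K\to T$ is light, where $K=\varprojlim P_i$ and $p_i:K\to P_i$ are the projections.
\end{enumerate}
\end{proposition}

\begin{proof} A singular chain representing $\zeta$ yields $P_1,\psi_1,\eta_1$. Suppose that $P_i,\psi_i,\eta_i$ and $\delta_1,\dots,\delta_{i-1}$ are constructed. Put $\e_i=2^{-i}\min\{1,\delta_1/3,\dots,\delta_{i-1}/3\}$ and
$$\OO=\{(x,p):\dist(f(x),f\psi_i(p))<\e_i\},\quad\OO_0=\{(x,p)\in\OO:(x,\eta_i(p))\in\widetilde V\}.$$
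Apply Lemma~\ref{surgery} to these sets, to a class mapping to $\zeta$, and to a pair $(A_i,B_i)$ specified below. We get $P_{i+1}$, $\psi_{i+1}$, $\pi_i$ and $\delta_i$, and put $\eta_{i+1}=\eta_i\pi_i$. Condition (2) is clear. Condition (1) follows by applying the map $\id\times\eta_i:(\OO,\OO_0)\to(X\times Y,\widetilde V)$.

In each $P_j$ fix a countable family of pairs of disjoint closed sets that separates points. By a diagonal enumeration we arrange that the preimage of each of these pairs occurs as $(A_i,B_i)$ for some $i\ge j$. Then any non-degenerate continuum $Z\subset K$ meets both $p_i^{-1}(A_i)$ and $p_i^{-1}(B_i)$ for some $i$. So $f\psi_{i+1}p_{i+1}(Z)$ has diameter $\ge\delta_i$. Since $\dist(\varphi,f\psi_{i+1}p_{i+1})\le\sum_{j>i}\e_j<\delta_i/3$, the set $\varphi(Z)$ is not a point. This proves (3).
\end{proof}

\section{General Position Theorem for homology classes}\label{s:car}

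In a smooth manifold the zero set of a generic map to $\IR^{n+1}$ can be avoided by $n$-cycles. The two preceding sections give the following substitute for this fact.

\begin{theorem}\label{sard} Let $X\in\F^G_{n+1}$, let $V\subset U$ be open subsets of $X$, and let $z\in H_n(U,V;G)$. For any bounded map $u:X\to\IR^{n+1}$ and any $\e>0$ there is a map $u':X\to\IR^{n+1}$ such that $|u'-u|<\e$ and the open set $\{x\in X:u'(x)\ne0\}$ carries $z$.
\end{theorem}

\begin{proof} Let $f_0:X\to I^k$ be a map whose fibers are $G$-homological $Z_{n+1}$-sets. The map $f=(f_0,u)$ takes values in a compact set $T\subset I^k\times\IR^{n+1}$, and its fibers are $G$-homological $Z_{n+1}$-sets by Lemma~\ref{bck}(1). We have $u=gf$, where $g:T\to\IR^{n+1}$ is the projection.

Let $R=\{w\in\IC:|w|>1\}$ and let $e$ generate $H_2(\IC,R)$. Apply Proposition~\ref{resolution} with $N=n+2$ to the map $f|U$ and the class
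$$\zeta=z\times e\in H_{n+2}(U\times\IC,\widetilde V;G),\quad\mbox{where }\widetilde V=(V\times\IC)\cup(U\times R).$$
We obtain maps $\psi_i:P_i\to U$, $\eta_i:P_i\to\IC$ and a light map $\varphi:K\to T$ with $\dim K\le n+2$. Now apply Theorem~\ref{light} with $m=n+1$, $s=\eta_1p_1$ and $L=\{x\in K:|s(x)|\ge1\}$. It gives maps $g'$ and $s'$. We claim that $u'=g'f$ is as required.

Functions that factor through some $p_j$ are dense in $C(K,\IC)$. So there is a map $s_j:P_j\to\IC$ such that $|s_jp_j-s|<1$ on $L$, and $s_jp_j$ has no common zero with $g'\varphi$. For $i\ge j$ let $s_i$ be the pullback of $s_j$ to $P_i$. For all large $i$,
\begin{itemize}
\item[(a)] $|s_i-\eta_i|<1$ at each point where $|\eta_i|\ge1$;
\item[(b)] $s_i$ and $g'f\psi_i$ have no common zero.
\end{itemize}
Indeed, otherwise there are points $x_i\in P_i$ violating one of these conditions for infinitely many $i$. Along a subsequence their projections to each $P_l$ converge to the coordinates of a point $x\in K$. By Proposition~\ref{resolution}(2), $f\psi_i(x_i)\to\varphi(x)$. Also $\eta_i(x_i)\to s(x)$ and $s_i(x_i)\to s_jp_j(x)$. This contradicts the choice of $s_j$.

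Fix such an $i$ and put
$$V'=V\cup\{x\in U:u'(x)\ne0\},\qquad\widetilde V'=(V'\times\IC)\cup(U\times(\IC\setminus\{0\})).$$
By (a), the homotopy $(\psi_i,(1-\theta)\eta_i+\theta s_i)$, $\theta\in I$, keeps the set $(\psi_i,\eta_i)^{-1}(\widetilde V)$ in $\widetilde V'$. By (b), its final map sends all of $P_i$ into $\widetilde V'$. So $z\times e$ vanishes in $H_{n+2}(U\times\IC,\widetilde V';G)$. By the K\"unneth Formula, the cross product with $e$ identifies this group with $H_n(U,V';G)$. Thus $z$ vanishes in $H_n(U,V';G)$, which is the assertion.
\end{proof}

Now we can prove the principal result of the paper. Recall that for a finite-dimensional space $X$ its hypothesis just says that $H_k(X,X\setminus\{x\};G)=0$ for all $x\in X$ and $k<r$.

\begin{theorem}[General Position Theorem]\label{main} Let $X\in\F^G_{r-1}$ be a Polish space, $A\subset X$ a finite-dimensional $F_\sigma$-set, and $V\subset U$ open subsets of $X$. If $n\le r-2$, then each class $z\in H_n(U,V;G)$ has a carrier $(C,C_0)$ with
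$$\dim C\le n\quad\mbox{and}\quad\dim(C\cap A)\le\max\{-1,\,n+\dim A-r\}.$$
\end{theorem}

\begin{proof} A non-empty finite-dimensional $F_\sigma$-set is the union of a zero-dimensional set and an $F_\sigma$-set of smaller dimension, formed by the boundaries of a suitable countable base. Iterating this and using the Addition Theorem, we find closed subsets $F_i$ of $X$ of dimension $\le r-1-n$ such that
$$\dim\Big(A\setminus\bigcup_iF_i\Big)\le\max\{-1,\,n+\dim A-r\}.$$
By Lemma~\ref{bck}(3), each $F_i$ is a $G$-homological $Z_n$-set.

Fix a complete metric on $X$ and an embedding of $X$ in the Hilbert cube $Q$. Let $(u_i)$ be a sequence that lists each member of a countable dense subset of $C(Q,\IR^{n+1})$ infinitely often. Starting with $(U_1,V_1,z_1)=(U,V,z)$, we construct open pairs $(U_i,V_i)$ and classes $z_i\in H_n(U_i,V_i;G)$ such that
\begin{enumerate}
\item $\overline U_{i+1}\subset U_i\setminus F_i$, $\overline V_{i+1}\subset V_i$, and $z_{i+1}$ maps to $z_i$;
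\item $U_{i+1}$ lies in the $2^{-i}$-neighborhood of a compact set;
\item $u_i|U_{i+1}$ is $2^{-i}$-close to a map without zeros.
\end{enumerate}
To do this, apply Theorem~\ref{sard} and then Lemma~\ref{push} to $z_i$. They give a relative cycle representing $z_i$ that misses $F_i$ and the zero set of a $2^{-i}$-approximation of $u_i|X$. Take for $U_{i+1}$ and $V_{i+1}$ small neighborhoods of the supports of this cycle and of its boundary.

By (1), (2) and completeness, the sets $C=\bigcap_iU_i$ and $C_0=\bigcap_iV_i$ are compact, and each open pair containing $(C,C_0)$ contains some $(U_i,V_i)$. So $(C,C_0)$ is a carrier of $z$. It misses all the $F_i$, which gives the bound on $\dim(C\cap A)$. By (3), each map $C\to\IR^{n+1}$ can be approximated by maps without zeros. Hence $\dim C\le n$.
\end{proof}

\begin{corollary}\label{disjoint} Let $X\in\F^G_{r-1}$ be a Polish space, where $r\ge2$. If $n+k<r$, then any two homology classes of degrees $n$ and $k$ of open pairs in $X$ have disjoint carriers.
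\end{corollary}

\begin{proof} We can assume that $n\le k$, so $n\le r-2$. The first class has a carrier $C$ of dimension $\le n$. By Lemma~\ref{bck}(3), $C$ is a $G$-homological $Z_k$-set. By Lemma~\ref{push}, the second class is represented by a singular chain missing $C$.
\end{proof}

The next corollary generalizes the decomposition of a Euclidean space into the $n$-dimensional N\"obeling space and countably many planes of codimension $n+1$.

\begin{corollary}\label{decomp} A Polish ANR $X\in\F_{n+1}$ contains a $\sigma$-compact set $S$ with $\dim S\le n$ such that each closed set missing $S$ is a homological $Z_n$-set. Consequently, $X$ is the union of a $G_\delta$-set of dimension $\le n$ and countably many homological $Z_n$-sets.
\end{corollary}

\begin{proof} Fix a countable base of $X$ that contains $\emptyset$ and is closed under finite unions. Separable ANRs have countable homology groups. So there are only countably many classes of degree $\le n$ of pairs of basic sets. Choose a carrier of dimension $\le n$ for each of them, and let $S$ be the union of these carriers. By the Countable Sum Theorem, $\dim S\le n$.

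Let $F$ be a closed set missing $S$, let $U$ be open, and let $k\le n$. Any element of $H_k(U,U\setminus F)$ comes from a pair of basic sets $(U',V')\subset(U,U\setminus F)$. The class of this pair is carried by $X\setminus F$, so the element is zero. For the last assertion, enlarge $S$ to a $G_\delta$-set of dimension $\le n$ by Tumarkin's Theorem.
\end{proof}

\section{Disjoint cells properties}\label{s:cells}

A space $X$ has the {\em disjoint $(n,k)$-cells property} if the pairs of maps with disjoint images are dense in $C(I^n,X)\times C(I^k,X)$. For $n=k=2$ this is the {\em Disjoint Disk Property}. We pass from carriers to cells by the method of Daverman and Walsh \cite{DW}, see also \cite{KV}.

\begin{theorem}\label{cells} Let $X\in\F_{r-1}$ be a Polish ANR with the Disjoint Disk Property. Then $X$ has the disjoint $(n,k)$-cells property whenever $n+k<r$.
\end{theorem}

\begin{proof} In a Polish ANR with the Disjoint Disk Property, the embeddings whose images are $Z_2$-sets are dense in $C(I^2,X)$, see \cite{To}. Fix a dense sequence of such embeddings, and let $D_i$ be their images. Each closed set missing all the $D_i$ is a $Z_2$-set.

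Assume that $n\le k$. We claim that any map $I^n\to X$ can be approximated by a map whose image is a $Z_2$-set of dimension $\le n$. Such an image is a $Z_k$-set by Lemma~\ref{bck}(3,4), so the claim implies the theorem.

For $n\le2$ it suffices to restrict the chosen embeddings to a face of $I^2$. Let $n\ge3$. Then $r-1\ge2n\ge n+2$. So the sets $D_i$ are $Z_n$-sets by Lemma~\ref{bck}(3,4), and Corollary~\ref{decomp} provides a set $S$. Enlarge the $\sigma$-compact set $S\cup\bigcup_iD_i$ to a $G_\delta$-set of dimension $\le n$, and write its complement as a union of closed sets $F_j$. Each $F_j$ is a homological $Z_n$-set and a $Z_2$-set, hence a $Z_n$-set. By the Baire Theorem, the maps $I^n\to X$ missing all the sets $D_i$ and $F_j$ are dense. Their images are $Z_2$-sets of dimension $\le n$.
\end{proof}

The bound $n+k<r$ is sharp, as $\IR^r$ shows. Theorem~\ref{cells} also has a parametric form. An ANR $X$ has the {\em $m$-$\mathrm{DD}^{\{n,k\}}$-property} of \cite{BV} if any maps $I^m\times I^n\to X$ and $I^m\times I^k\to X$ can be approximated by maps under which $\{t\}\times I^n$ and $\{t\}\times I^k$ have disjoint images for each $t\in I^m$.

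\begin{corollary}\label{embedding} Let $X$ be a finite-dimensional Polish ANR with the Disjoint Disk Property, all of whose points are homological $Z_{r-1}$-points.
\begin{enumerate}
\item $X$ has the $m$-$\mathrm{DD}^{\{n,k\}}$-property whenever $m+n+k<r$.
\item Let $p:K\to M$ be a map of compacta whose fibers have dimension $\le n$. If $2n+\dim M<r$, then the maps $K\to X$ that are injective on each fiber of $p$ contain a dense $G_\delta$-subset of $C(K,X)$.
\item If $K$ is a compactum with $2\dim K<r$, then each map $K\to X$ can be approximated by embeddings.
\end{enumerate}
\end{corollary}

\begin{proof} By the Base Enlargement Formulas of \cite{BV}, an ANR has the $m$-$\mathrm{DD}^{\{n,k\}}$-property if it has the disjoint $(n+i,k+j)$-cells property for all $i,j\ge0$ with $i+j\le m$. So (1) follows from Theorem~\ref{cells}. By Theorem~1 of \cite{BV}, the conclusion of (2) holds in each Polish ANR with the $m$-$\mathrm{DD}^{\{n,n\}}$-property, where $m=\dim M$. Item (3) is the case of a one-point space $M$.
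\end{proof}

\section{Spaces of $Z_n$-points without $n$-dimensional carriers}\label{s:ex}

Theorem~\ref{main} needs $Z_{n+1}$-points to produce $n$-dimensional carriers. We show that $Z_n$-points are not enough. The construction is the one from the beginning of the paper, with the Peano map replaced by a light open map.

\begin{theorem}\label{example} For any $d\ge n\ge3$ there is a finite-dimensional compact AR $X\in\Z_n$ in which some homology class of degree $n$ of an open pair has no carrier of dimension $\le d$.
\end{theorem}

\begin{proof} Embed the Menger curve $\mu$ in the interior of $I^n$. By a theorem of D.~Wilson \cite{Wi}, $\mu$ admits a light open map onto each non-degenerate Peano continuum. Take such a map $\rho:\mu\to I^{d+2}$ and extend it to $\bar\rho:I^n\to I^{d+2}$. Put $a(x)=\min\{1,\dist(x,\mu)\}$ and define a light map
$$\varphi:I^n\to T=I^{d+2}\times I\times I^n,\qquad\varphi(x)=(\bar\rho(x),a(x),a(x)x).$$
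We identify $I^{d+2}$ with $I^{d+2}\times\{0\}\times\{0\}$, so that $\varphi^{-1}(I^{d+2})=\mu$.

Attach the cube $P=I^n\times[-1,1]$ to $T$ by the map $\varphi$ on $I^n\times\{0\}$. The resulting space $X$ is a finite-dimensional compact ANR \cite[V.9]{Bor}. It deformation retracts to $T$, so it is an AR.

For an open set $U\subset X$ let $U_0$, $U_1$ and $U_2$ be its preimages in $I^n$, $P$ and $T$. For a closed set $A\subset T$ put $\tilde A=\varphi^{-1}(A)$. Since a closed inclusion of ANRs is a cofibration, we have the Mayer--Vietoris sequence
\begin{multline*}
H_k(U_1,U_1\setminus\tilde A)\oplus H_k(U_2,U_2\setminus A)\to H_k(U,U\setminus A)\to H_{k-1}(U_0,U_0\setminus\tilde A)\\
\to H_{k-1}(U_1,U_1\setminus\tilde A)\oplus H_{k-1}(U_2,U_2\setminus A).
\end{multline*}
If $A$ is a point, then $\dim\tilde A\le0$, and by Lemma~\ref{bck}(3) the first and third terms vanish for $k\le n$. The space $X\setminus T$ is an $(n+1)$-manifold with boundary. Therefore $X\in\Z_n$.

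Next let $A\subset I^{d+2}$ be a closed set of positive dimension. The open map $\rho|\tilde A:\tilde A\to A$ shows that $\tilde A$ is not zero-dimensional. So $\tilde A$ contains a non-degenerate continuum, and the image of this continuum contains two distinct points $b_0,b_1$. For $U=X\setminus\{b_0,b_1\}$ Alexander duality gives
$$H_{n-1}(U_0,U_0\setminus\tilde A)\cong H^1(\tilde A,\rho^{-1}\{b_0,b_1\};\IZ).$$
This group is non-trivial, since no clopen subset of $\tilde A$ separates $\rho^{-1}(b_0)$ from $\rho^{-1}(b_1)$. For $k=n$ the last term of the sequence vanishes by Lemma~\ref{bck}(3). Hence $H_n(U,U\setminus A)\ne0$. By Lemma~\ref{bck}(1), each homological $Z_n$-set of $X$ meets $I^{d+2}$ in a set of dimension $\le0$.

Classes of degree $<n$ have carriers of dimension $\le d$ by Theorem~\ref{main}. Suppose that all classes of degree $n$ have such carriers too. The proof of Corollary~\ref{decomp} then represents $X$ as the union of a set of dimension $\le d$ and countably many homological $Z_n$-sets. So $I^{d+2}$ is the union of a set of dimension $\le d$ and a set of dimension $\le0$, which contradicts the Addition Theorem.
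\end{proof}

\begin{question} Does Theorem~\ref{example} hold for $n=2$?
\end{question}

\section{Characterizing Hilbert cube manifolds}\label{s:Q}

By Toru\'nczyk's Theorem \cite{To}, a locally compact ANR is a Hilbert cube manifold if and only if it has the disjoint $(n,n)$-cells property for all $n$. Daverman and Walsh \cite[6.2]{DW} proved that, for a locally compact ANR $X$, the product $X\times I^2$ is a Hilbert cube manifold if and only if any two integral homology classes of open pairs in $X$ have disjoint carriers. Combined with our results, these theorems give

\begin{theorem}\label{Q} A locally compact ANR $X$ is a Hilbert cube manifold if and only if
\begin{enumerate}
\item $X$ has the Disjoint Disk Property;
\item for each $n$ there is a map from $X$ to a finite-dimensional cube all of whose fibers are homological $Z_n$-sets.
\end{enumerate}
Condition {\rm(2)} alone implies that $X\times I^2$ is a Hilbert cube manifold.
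\end{theorem}

\begin{proof} Conditions (1) and (2) imply all the disjoint $(n,n)$-cells properties by Theorem~\ref{cells}. Conversely, a Hilbert cube manifold $X$ satisfies (1) and is homeomorphic to $X\times I^{n+1}$ for each $n$, see \cite{Chap}. The fibers of the projection onto $I^{n+1}$ are homological $Z_n$-sets by the K\"unneth Formula and Lemma~\ref{bck}(2). The last assertion follows from Corollary~\ref{disjoint}.
\end{proof}

\begin{remark} In (2) the dimension of the cube may depend on $n$ in any way, and the maps for different $n$ need not be related. They need not be open, separate points, or have any lifting property.
\end{remark}

If we allow the Hilbert cube as the target in (2), the condition says exactly that all points of $X$ are homological $Z_\infty$-points. Our proof does not cover this case, because it uses the finite dimension of the target both in Theorem~\ref{selection} and in Proposition~\ref{vanish}. By Theorem~\ref{Q}, the question whether the Disjoint Disk Property and trivial local homology characterize Hilbert cube manifolds (cf.\ \cite[13.4]{BCK}) is equivalent to the following one.

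\begin{problem}\label{prob} Let $X$ be a locally compact ANR with the Disjoint Disk Property, all of whose points are homological $Z_\infty$-points. Does $X$ belong to $\F_n$ for every $n$?
\end{problem}

\end{document}
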